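\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\maxspec}{\boldsymbol{\mu}}
\newcommand{\M}{\mathfrak M_1}

\title[Residual finiteness and hopficity]
{Residual finiteness and hopficity of MV-algebras, $\ell$-groups
and the Farey AF C$^*$-algebra: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mundici proved that a finitely generated MV-algebra is residually
finite iff it is semisimple and its finite rank maximal ideals are
dense. We prove this in a few lines from the axioms and the definition
of the spectral topology, without assuming finite generation. Malcev's
counting argument then gives the hopfian property for the corresponding
finitely generated MV-algebras and unital $\ell$-groups. It also gives
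it, without $K$-theory, for the Farey-Stern-Brocot AF C$^*$-algebra
and all its primitive quotients.
\end{abstract}

\maketitle

\section{Introduction}

An algebra is \emph{hopfian} when its surjective endomorphisms are all
injective. It is \emph{residually finite} when its homomorphisms into
finite algebras separate points. Malcev \cite{mal} showed that finitely
generated residually finite groups are hopfian. The same holds for
arbitrary algebras \cite{eva}; see \cite{rowsma} for rings.

Mundici \cite{mun} brought these notions to MV-algebras and related
structures. His central result, \cite[Theorem 2.1]{mun}, says that a
finitely generated MV-algebra is residually finite iff it is semisimple
and has a dense set of finite rank maximal ideals. His proof represents
the algebra by McNaughton functions on a closed subset of $[0,1]^n$.
It then uses Yosida duality, the realization of rational polyhedra as
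zerosets, and the decomposition of finite MV-algebras into products of
chains. Our purpose is to prove the theorem with none of these tools.

Recall that an \emph{MV-algebra} is a commutative monoid $(A,\oplus,0)$
with an involution $\neg$ such that $1=\neg0$ is absorbing and
\begin{equation}\label{eq:mv}
\neg(\neg x\oplus y)\oplus y=\neg(\neg y\oplus x)\oplus x .
\end{equation}
One writes $x\le y$ for $\neg x\oplus y=1$. A \emph{unital
$\ell$-group} $(G,u)$ is a lattice-ordered abelian group with an
element $u>0$ such that each element of $G$ lies below a multiple of
$u$. Its homomorphisms are required to preserve $u$. For MV-algebras,
unital $\ell$-groups and C$^*$-algebras alike, ideals are the kernels
of homomorphisms, and a homomorphism with zero kernel is injective.
In particular, ideals of C$^*$-algebras are closed and two-sided.

Every hopficity statement below comes from Malcev's argument, in the
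following form.

\begin{lemma}\label{lemma:count}
Let $R$ be an MV-algebra, a unital $\ell$-group or a C$^*$-algebra,
and $\mathfrak j$ an ideal of $R$. Suppose only finitely many ideals
$\mathfrak i$ satisfy $R/\mathfrak i\cong R/\mathfrak j$. Then
$\ker\sigma\subseteq\mathfrak j$ for every surjective endomorphism
$\sigma$ of $R$.
\end{lemma}

\begin{proof}
Since $\sigma$ is onto, $R/\sigma^{-1}(\mathfrak i)\cong R/\mathfrak i$
and $\sigma(\sigma^{-1}(\mathfrak i))=\mathfrak i$. So
$\mathfrak i\mapsto\sigma^{-1}(\mathfrak i)$ maps the given finite set
of ideals injectively into itself, hence onto itself. Thus
$\mathfrak j=\sigma^{-1}(\mathfrak i)\supseteq\ker\sigma$ for some
$\mathfrak i$.
\end{proof}

In Theorem \ref{theorem:main} we prove Mundici's characterization for
all MV-algebras. The closest earlier work, besides \cite{mun}, is due
to Nganou. From the product decomposition of finite MV-algebras he
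deduced that every ideal of finite index is an intersection of finite
rank maximal ideals \cite[Proposition 3.1]{nga1}, and went on to
compute profinite completions \cite[Theorem 2.4]{nga2}. The equivalence
(i)$\Leftrightarrow$(iii) of Theorem \ref{theorem:main} follows at once
from either result. Here the product decomposition is replaced by one
substitution in \eqref{eq:mv}. The two devices we use are standard:
passing to an idempotent multiple of an element, and testing density
on basic open sets. Our point is that together they are the whole
proof.

Corollaries \ref{cor:mv} and \ref{cor:group} are the hopficity criteria
of \cite[Corollaries 2.2 and 3.1]{mun}. Section \ref{section:af} deals
with the main application in \cite{mun}: the Farey-Stern-Brocot AF
C$^*$-algebra $\M$ is residually finite-dimensional and hopfian, and
its primitive quotients are hopfian
\cite[Theorems 7.3, 7.4 and Corollary 7.5]{mun}. The original proofs
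pass through Elliott classification and the exactness properties of
$K_0$. Ours read the conclusions off the Bratteli diagram. The other
classes of examples in \cite{mun} are not reconsidered.

No result of \cite{mun} is used. The elementary facts needed about
MV-algebras are listed in Section \ref{section:appendix}. For
C$^*$-algebras we refer to \cite{dix}.

\section{Residually finite MV-algebras}\label{section:main}

\noindent\emph{The maximal spectral space.}
Let $\maxspec(A)$ be the set of maximal ideals of an MV-algebra $A$.
Its closed sets have the form
$\{\mathfrak m\mid\mathfrak m\supseteq\mathfrak j\}$, for $\mathfrak j$
a possibly improper ideal. Taking complements, the sets
\[
U_a=\{\mathfrak m\in\maxspec(A)\mid a\notin\mathfrak m\},
\qquad a\in A,
\]
form a basis of open sets. We call $A$ \emph{semisimple} if
$\bigcap\maxspec(A)=\{0\}$. A maximal ideal $\mathfrak m$ has
\emph{finite rank} if $A/\mathfrak m$ is finite.

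\begin{theorem}\label{theorem:main}
The following are equivalent for every MV-algebra $A$, finitely
generated or not:
\begin{itemize}
\item[(i)] $A$ is residually finite.
\item[(ii)] $A$ is semisimple, and the finite rank maximal ideals are
dense in $\maxspec(A)$.
\item[(iii)] Each nonzero $a\in A$ lies outside some finite rank
maximal ideal.
\end{itemize}
\end{theorem}

\begin{proof}
(ii)$\Leftrightarrow$(iii) Semisimplicity says that $U_a$ is nonempty
whenever $a\ne0$. Density says that every nonempty $U_a$ has a member
of finite rank. Since $U_0=\emptyset$, the conjunction of these two
statements is (iii).

\smallskip
(iii)$\Rightarrow$(i) Let $x\ne y$, say $x\not\le y$. Then
$a=\neg(\neg x\oplus y)$ is nonzero, so it lies outside a finite rank
maximal ideal $\mathfrak m$. A homomorphism identifying $x$ and $y$
sends $a$ to $0$. Hence $A\to A/\mathfrak m$ separates $x$ from $y$.

\smallskip
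(i)$\Rightarrow$(iii) Given $a\ne0$, take a homomorphism $\psi$ of $A$
onto a finite MV-algebra $F$ with $b=\psi(a)\ne0$. The sequence
$b\le b\oplus b\le b\oplus b\oplus b\le\cdots$ stabilizes at an element
$e\ne0$ with $e\oplus e=e$. Putting $x=\neg e$ and $y=e$ in
\eqref{eq:mv} gives
\[
1=\neg(e\oplus e)\oplus e=\neg(\neg e\oplus\neg e)\oplus\neg e,
\]
that is, $\neg e\oplus\neg e\le\neg e$. So $\{z\in F\mid z\le\neg e\}$
is an ideal, and it is proper because $e\neq0$. Extend it to a maximal
ideal $\mathfrak n$ of $F$. If $b$ belonged to $\mathfrak n$, so would
$e$ and $e\oplus\neg e=1$. Therefore $\mathfrak m=\psi^{-1}(\mathfrak n)$
omits $a$. Since $A/\mathfrak m\cong F/\mathfrak n$, the ideal
$\mathfrak m$ is maximal and of finite rank.
\end{proof}

\section{Hopficity of MV-algebras and unital $\ell$-groups}

\begin{corollary}\label{cor:mv}
If a finitely generated MV-algebra $A$ satisfies the conditions of
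Theorem \ref{theorem:main}, then $A$ is hopfian.
\end{corollary}

\begin{proof}
Let $\sigma$ be a surjective endomorphism and $\mathfrak m$ a finite
rank maximal ideal. There are finitely many homomorphisms
$A\to A/\mathfrak m$, each being determined by its values on the
generators. Hence finitely many ideals have quotient isomorphic to
$A/\mathfrak m$, and Lemma \ref{lemma:count} gives
$\ker\sigma\subseteq\mathfrak m$. By (iii), $\ker\sigma=\{0\}$.
\end{proof}

For a unital $\ell$-group $(G,u)$, the space $\maxspec(G,u)$, its basis
$\{U_a\mid a\in G\}$ and semisimplicity are defined as in Section
\ref{section:main}. A maximal ideal $\mathfrak m$ has \emph{finite
rank} if $(G,u)/\mathfrak m\cong(\mathbb Z,v)$ for an integer $v>0$.

\begin{corollary}\label{cor:group}
Suppose $(G,u)$ is finitely generated and semisimple, and its finite
rank maximal ideals are dense in $\maxspec(G,u)$. Then $(G,u)$ is
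hopfian.
\end{corollary}

\begin{proof}
As in (ii)$\Rightarrow$(iii), the finite rank maximal ideals have zero
intersection. Choose $k$ so that all the generators lie between $-ku$
and $ku$. A homomorphism $(G,u)\to(\mathbb Z,v)$ sends them into the
finite set $\{-kv,\dots,kv\}$. So for each $v$ there are finitely many
such homomorphisms, and Lemma \ref{lemma:count} applies to every finite
rank maximal ideal.
\end{proof}

\section{The Farey-Stern-Brocot AF C$^*$-algebra and its primitive
quotients}\label{section:af}

\noindent\emph{The diagram.}
The algebra $\M$ was introduced in \cite{mun-adv}, and independently in
\cite{boc}. The two definitions agree \cite[Theorem 1.1]{mun-mjm}. We
use the definition by a Bratteli diagram, \cite[\S1]{boc}, writing
$k/2^n$ for the $k$th vertex at depth $n$.

Let $D_n=\{k/2^n\mid k=0,\dots,2^n\}$ and $D=\bigcup_nD_n$. Set
$q(0)=q(1)=1$, and $q(t)=q(r)+q(s)$ whenever $t$ is the midpoint of
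consecutive points $r<s$ of some $D_n$. With $\mathsf M_d$ the algebra
of complex $d\times d$ matrices, put
\[
\mathfrak A_n=\bigoplus_{r\in D_n}\mathsf M_{q(r)} .
\]
Embed $\mathfrak A_n$ in $\mathfrak A_{n+1}$ by keeping the coordinates
$x_r$, $r\in D_n$, and giving each new midpoint $t$ the coordinate
\begin{equation}\label{eq:mid}
x_t=\operatorname{diag}(x_r,x_s).
\end{equation}
Then $\M$ is the norm completion of $\bigcup_n\mathfrak A_n$. For each
$r\in D$, the map $x\mapsto x_r$ extends by continuity to a
$*$-homomorphism $\pi_r$ of $\M$ onto $\mathsf M_{q(r)}$.

\begin{theorem}\label{theorem:rfd}
$\bigcap_{r\in D}\ker\pi_r=\{0\}$. In particular, $\M$ is residually
finite-dimensional.
\end{theorem}

\begin{proof}
The seminorm $\sup_{r\in D}\|\pi_r(x)\|$ is bounded by $\|x\|$ and
equals $\|x\|$ on each $\mathfrak A_n$. By density it equals $\|x\|$
everywhere.
\end{proof}

\noindent\emph{Ideals.}
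For an ideal $\mathfrak I$ of $\M$, let $S_n(\mathfrak I)$ be the set
of those $r\in D_n$ whose summand in $\mathfrak A_n$ is not contained
in $\mathfrak I$. The image of $\mathfrak A_n$ in $\M/\mathfrak I$ is
isomorphic to $\bigoplus_{r\in S_n(\mathfrak I)}\mathsf M_{q(r)}$.
Injective $*$-homomorphisms are isometric, so
\[
\|x+\mathfrak I\|=\max_{r\in S_n(\mathfrak I)}\|x_r\|
\qquad(x\in\mathfrak A_n,\ \max\emptyset=0).
\]
By density we obtain a familiar fact, going back to Bratteli \cite{bra}:
\begin{equation}\label{eq:ideals}
\text{if $S_n(\mathfrak I)=S_n(\mathfrak J)$ for infinitely many $n$,
then $\mathfrak I=\mathfrak J$.}
\end{equation}
The next two proofs each establish a finiteness property of the ideals
of $\M$. Both properties also follow from Boca's complete list of
primitive ideals \cite[\S2]{boc}, which we do not need.

\begin{theorem}\label{theorem:af}
$\M$ is hopfian. Equivalently, $\M/\mathfrak I\cong\M$ only for
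$\mathfrak I=\{0\}$.
\end{theorem}

\begin{proof}
For $n\ge1$, one of any two consecutive points of $D_n$ lies outside
$D_{n-1}$. By induction, $q\ge n+1$ on $D_n\setminus D_{n-1}$. So $q$
takes each value $d$ finitely many times.

Suppose $\M/\mathfrak I\cong\mathsf M_d$. The images of the
$\mathfrak A_n$ form an increasing sequence of subspaces with dense
union in this finite-dimensional space, so eventually they fill it.
Thus for all large $n$ we have $S_n(\mathfrak I)=\{r_n\}$ with
$q(r_n)=d$. Some $r$ equals $r_n$ for infinitely many $n$. For these
$n$, $S_n(\mathfrak I)=\{r\}=S_n(\ker\pi_r)$, and \eqref{eq:ideals}
yields $\mathfrak I=\ker\pi_r$.

Hence, for each $d$, only finitely many ideals have quotient
$\mathsf M_d$. By Lemma \ref{lemma:count}, the kernel of a surjective
endomorphism of $\M$ is contained in every $\ker\pi_r$. By Theorem
\ref{theorem:rfd} it is zero.
\end{proof}

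\begin{theorem}\label{theorem:primitive}
If $\mathfrak P$ is a primitive ideal of $\M$, then $\M/\mathfrak P$ is
hopfian.
\end{theorem}

\begin{proof}
Fix $n$, and let $e_r$ be the unit of the $r$th summand of
$\mathfrak A_n$. We first note that
\[
\pi_t(e_r)=0\quad\text{whenever $t\in D$ and $|t-r|\ge2^{-n}$.}
\]
This is clear for $t\in D_n$. If $t\in D_{m+1}\setminus D_m$ with
$m\ge n$, its two neighbours in $D_m$ satisfy the same inequality, so
the assertion follows from \eqref{eq:mid} by induction.

If $r,s\in D_n$ are distinct and not consecutive, each $\pi_t$
therefore kills $e_r$ or $e_s$. By Theorem \ref{theorem:rfd},
$e_r\M e_s=\{0\}$. Primitive ideals are prime, so $e_r\in\mathfrak P$
or $e_s\in\mathfrak P$. Thus $S_n(\mathfrak P)$ has at most two
elements.

An ideal $\mathfrak I\supseteq\mathfrak P$ has
$S_n(\mathfrak I)\subseteq S_n(\mathfrak P)$, which leaves at most four
possibilities for $S_n(\mathfrak I)$. By \eqref{eq:ideals}, five
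distinct ideals would give five distinct sets for all large $n$. So
$\M/\mathfrak P$ has at most four ideals. Now apply Lemma
\ref{lemma:count} to its zero ideal.
\end{proof}

The primitive quotients of $\M$ include the Effros-Shen algebras and
the Behncke-Leptin algebras $\mathcal A_{k,q}$; see
\cite[Proposition 4]{boc} and \cite[Corollary 3.3]{mun-mjm}.

\section{Appendix: The facts used about MV-algebras}
\label{section:appendix}

The proof of Theorem \ref{theorem:main} uses only the following, all
from the opening sections \cite[\S\S1.1--1.2]{cdm}.

\begin{itemize}
\item[(a)] The relation $\le$ is a partial order with bottom $0$ and
top $1$, and $\oplus$ is monotone. Reflexivity is the identity
$\neg x\oplus x=1$.
\item[(b)] The kernels $\psi^{-1}(0)$ of homomorphisms are exactly the
downward closed subsets that contain $0$ and are closed under $\oplus$.
\item[(c)] If $\psi\colon A\to B$ is onto, then $A/\ker\psi\cong B$.
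Moreover, $\mathfrak n\mapsto\psi^{-1}(\mathfrak n)$ is an order
isomorphism from the ideals of $B$ to the ideals of $A$ containing
$\ker\psi$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{boc} F.~P. Boca, \emph{An AF algebra associated with the Farey
tessellation}, Canad. J. Math. 60 (2008), 975--1000.

\bibitem{bra} O. Bratteli, \emph{Inductive limits of finite dimensional
C$^*$-algebras}, Trans. Amer. Math. Soc. 171 (1972), 195--234.

\bibitem{cdm} R. Cignoli, I.~M.~L. D'Ottaviano, D. Mundici,
\emph{Algebraic Foundations of Many-Valued Reasoning}, Trends in Logic
7, Kluwer, 2000.

\bibitem{dix} J. Dixmier, \emph{C$^*$-algebras}, North-Holland, 1977.

\bibitem{eva} T. Evans, \emph{Finitely presented loops, lattices, etc.\
are hopfian}, J. London Math. Soc. 44 (1969), 551--552.

\bibitem{mal} A.~I. Malcev, \emph{On isomorphic matrix representations
of infinite groups} (Russian), Mat. Sbornik 8 (1940), 405--422.

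\bibitem{mun-adv} D. Mundici, \emph{Farey stellar subdivisions,
ultrasimplicial groups, and $K_0$ of AF C$^*$-algebras}, Adv. Math. 68
(1988), 23--39.

\bibitem{mun-mjm} D. Mundici, \emph{Revisiting the Farey AF algebra},
Milan J. Math. 79 (2011), 643--656.

\bibitem{mun} D. Mundici, \emph{Hopfian $\ell$-groups, MV-algebras and
AF C$^*$-algebras}, arXiv:1509.03230.

\bibitem{nga1} J.~B. Nganou, \emph{Stone MV-algebras and strongly
complete MV-algebras}, arXiv:1502.02207.

\bibitem{nga2} J.~B. Nganou, \emph{Profinite completions and MacNeille
completions of MV-algebras}, arXiv:1603.03172.

\bibitem{rowsma} L. Rowen, L. Small, \emph{Hopfian and Bassian
algebras}, arXiv:1711.06483.

\end{thebibliography}

\end{document}
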